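# Quantitative recurrence for Gibbs measures on fractals: a zero–one law, an integral test and a law of the iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Wu and Wu proved a convergence–divergence law for recurrence on homogeneous, strongly separated self-similar sets with their natural measure. We treat arbitrary Gibbs measures and arbitrary sequences of radii. We prove a zero–one law with an exact criterion for every bi-Lipschitz iterated function system, with no separation condition. For conformal systems with the open set condition we turn the criterion into an explicit integral test. The test also settles the critical case left open by Allen, Baker and Bárány. For conformal and affine systems, overlapping or not, we count the returns and find the exact order of the error term.

## 1. Introduction

### 1.1 Setting

Let $(K,d)$ be a compact metric space with at least two points, and let $\mathcal A$ be a finite alphabet. Let $\phi_i:K\to K$, $i\in\mathcal A$, satisfy $K=\bigcup_i\phi_i(K)$. For a word $u=u_1\cdots u_n$ put $\phi_u=\phi_{u_1}\circ\cdots\circ\phi_{u_n}$ and $K_u=\phi_u(K)$. We assume that there are $a,\lambda\in(0,1)$ and $C>0$ with

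$$a^{|u|}d(y,z)\le d(\phi_uy,\phi_uz)\le C\lambda^{|u|}d(y,z)\tag{1.1}$$

for all $u,y,z$. This covers self-similar, self-conformal and invertible self-affine systems, with arbitrary overlaps.

Let $\Sigma=\mathcal A^{\mathbb N}$, let $\sigma$ be the shift, and let $\pi:\Sigma\to K$ be the coding map. Let $\nu$ be the invariant Gibbs measure of a Hölder potential $f$. We normalise $f$ so that $\nu[\omega|_n]\asymp e^{S_nf(\omega)}$, where $S_nf=\sum_{k<n}f\circ\sigma^k$. Put $\mu=\pi_*\nu$, and write

$$x=\pi\omega,\qquad x_n=\pi\sigma^n\omega .$$

Under strong separation $x_n=T^nx$, where $T$ is the map induced by the shift. The same holds almost everywhere for conformal systems with the open set condition.

Let $(r_n)$ be **any** sequence of positive numbers. With $B(x,r)$ the open ball in $K$, define

$$R_N=\#\{n\le N: d(x_n,x)<r_n\},\qquad \Psi_N=\sum_{n\le N}\mu(B(x,r_n)),$$

$$\mathcal R=\{\omega: d(x_n,x)<r_n\text{ for infinitely many }n\}.$$

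Note that $\Psi_N$ depends on $x$.

### 1.2 Previous results

Chang, Wu and Wu [CWW, Theorem 1.3] considered the natural measure on a homogeneous, strongly separated self-similar subset of the line. They proved that $\nu(\mathcal R)$ is $0$ or $1$ according as $\sum r_n^{\dim_H K}$ converges or diverges. The best later results known to us are the following; see [HeLV] for a survey.

* **Ahlfors regular measures.** Baker and Farmer [BF] extended the dichotomy to the natural measure on self-conformal sets with the open set condition. Hussain, Li, Simmons and Wang [HLSW] and Kleinbock and Zheng [KZ] treated more general expanding systems with an Ahlfors regular measure.
* **General Gibbs measures.** Allen, Baker and Bárány [ABB] studied shifts of finite type, with applications to self-similar sets. They gave separate sufficient conditions for measure zero and for measure one. They located a threshold up to a factor $1\pm\varepsilon$ in its second-order term, and showed that the natural candidate series is not a criterion. They described the critical case as a challenging problem.
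* **Counting.** Huang, Li and Velani [HuLV] found the asymptotics of $R_N$ on self-conformal sets with the open set condition, when $\mu$ is equivalent to Hausdorff measure. See [He, LLSV] for absolutely continuous measures. For more general measures, counting theorems are known for a modified problem, in which the radii depend on $x$ and the measures of the balls do not [P, PRS, HuLV]. The benchmark error term, from the variance method, is $O(\Psi^{1/2}(\log\Psi)^{3/2+\varepsilon})$. Distributional limit laws appear in [RS].

### 1.3 New results

**Theorem A (zero–one law).** *In the setting of §1.1, the series $\sum_n\mu(B(x,r_n))$ either converges for $\mu$-a.e. $x$ or diverges for $\mu$-a.e. $x$. In the first case $\nu(\mathcal R)=0$, and in the second $\nu(\mathcal R)=1$.*

No separation, conformality, doubling or monotonicity is assumed.

To make the criterion explicit we need some geometry. Given a Hölder function $\chi:\Sigma\to(0,\infty)$ and $t>0$, let $\mathcal C_t$ be the set of words $u$ such that $\min_{[u]}S_{|u|}\chi\ge t$ and no proper prefix of $u$ has this property. Consider the following condition.

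**(C)** For all $t>0$, the sets $K_u$, $u\in\mathcal C_t$, have diameter at most $Ce^{-t}$, and each ball of radius $e^{-t}$ meets $K_u$ for at most $C$ words $u\in\mathcal C_t$.

Every $C^{1+\varepsilon}$ conformal system with the open set condition satisfies (C), with $\chi(\omega)=-\log|\phi_{\omega_1}'(\pi\sigma\omega)|$. This follows from bounded distortion and the usual volume argument. Put

$$\bar\chi=\int\chi\,d\nu,\qquad \delta=-\frac1{\bar\chi}\int f\,d\nu,\qquad \kappa^2=\frac1{\bar\chi}\lim_{n\to\infty}\frac1n\int\big(S_n(f+\delta\chi)\big)^2d\nu,\qquad \kappa\ge0 .$$

Here $\delta$ is the dimension of $\mu$. For a self-similar measure with weights $p_i$ and ratios $\rho_i$,

$$\delta=\frac{\sum p_i\log p_i}{\sum p_i\log\rho_i},\qquad \kappa^2=\frac{\sum p_i\log^2(p_i/\rho_i^\delta)}{-\sum p_i\log\rho_i}.$$

**Theorem B (integral test).** *Assume* (C).

1. *If $\sum r_n^\delta=\infty$, then $\nu(\mathcal R)=1$.*
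2. *If $\sum r_n^\delta<\infty$ and $\kappa=0$, then $\nu(\mathcal R)=0$.*
3. *If $\sum r_n^\delta<\infty$ and $\kappa>0$, put*
$$G(t)=\sum_{n:\ r_n\le e^{-t}}r_n^\delta,\qquad g(t)=\frac{\log^+(1/G(t))}{\kappa\sqrt t}.$$
*Then $\nu(\mathcal R)$ is $0$ or $1$ according as*
$$I=\int_1^\infty(1+g(t))\,e^{-g(t)^2/2}\,\frac{dt}t\tag{1.2}$$
*converges or diverges.*

The dichotomies of [CWW] and [BF] belong to the case $\kappa=0$. Write $\log_k$ for the $k$-fold logarithm.

**Corollary.** *Assume* (C) *and $\kappa>0$. Let $b\in\mathbb R$, and suppose that for large $n$*
$$r_n=n^{-1/\delta}\exp\Big(-\kappa\delta^{-3/2}\sqrt{\log n\,(2\log_3n+b\log_4n)}\Big).$$
*Then $\nu(\mathcal R)=1$ if $b\le3$, and $\nu(\mathcal R)=0$ if $b>3$.*

All these sequences lie inside the $1\pm\varepsilon$ window of [ABB].

**Theorem C (sharp counting).** *Let $K\subset\mathbb R^m$ carry the Euclidean metric. Assume that $m\le2$, or that all $\phi_i$ are affine, or that all $\phi_i$ are Möbius maps. Suppose that the series in Theorem A diverges a.e. Then, almost surely,*
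$$R_N=\Psi_N+O\big(\sqrt{\Psi_N\log\log\Psi_N}\big).$$
*If also $r_n\to0$, then for both choices of sign*
$$\limsup_{N\to\infty}\ \pm\frac{R_N-\Psi_N}{\sqrt{2\Psi_N\log\log\Psi_N}}=1\quad\text{almost surely}.$$
*In this case, with $N_t=\min\{N:\Psi_N\ge t\}$, the variable $(R_{N_t}-t)/\sqrt t$ converges in law to a standard Gaussian as $t\to\infty$.*

By Liouville's theorem, Theorem C covers conformal systems in every dimension. It needs no separation condition.

Section 7 shows that all three theorems also hold on mixing shifts of finite type, and answers the question of [ABB] as it was posed.

The main idea is that $B(x,r_n)$ is essentially determined by the first $n/2$ digits of $\omega$. We measure time by the accumulated mass of these targets. On this random clock the centred count is close to a martingale, however irregular the radii are.

## 2. Preliminaries

We regard $(\Sigma,\nu)$ as a probability space. Let $\mathcal F_k$ be generated by the first $k$ digits, and put $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$. The constants $C,c>0$ may change from line to line.

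We use two standard properties of Gibbs measures [Bo, Chapter 1]. There is $\theta\in(0,1)$ such that, for all Borel $F\subset\Sigma$ and $0\le k\le n$,

$$|\mathbb P(\sigma^n\omega\in F\mid\mathcal F_k)-\nu(F)|\le C\theta^{n-k}\nu(F),\tag{2.1}$$

$$\mathbb P(\sigma^k\omega\in F\mid\mathcal F_k)\ge c\,\nu(F).\tag{2.2}$$

Induction and (2.2) give the following familiar principle.

**Pruning.** Fix $k\ge1$, and let $\mathcal E$ be a set of words closed under taking prefixes. Suppose that for $0\le j<J$, each word of length $jk$ has an extension of length $(j+1)k$ outside $\mathcal E$. Then $\mathbb P(\omega|_{Jk}\in\mathcal E)\le(1-c_k)^J$, where $c_k>0$ depends only on $k$ and $\nu$.

**Lemma 1.** *There is $\alpha\in(0,1]$ such that $\mu(E)\le C(\operatorname{diam}E)^\alpha$ for all Borel $E\subset K$.*

*Proof.* Since $K$ has at least two points, there are words $u,v$ of a common length $k$ with $\eta=\operatorname{dist}(K_u,K_v)>0$. By (1.1), $\operatorname{dist}(K_{wu},K_{wv})\ge\eta a^{|w|}$ for all $w$. If $\operatorname{diam}E<\eta a^{Jk}$, pruning applies to $\{w:K_w\cap E\ne\emptyset\}$ and gives $\mu(E)\le(1-c_k)^J$. ∎

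The next lemma is an analogue of Cassels' scaling lemma in Diophantine approximation.

**Lemma 2.** *The sets $\Omega_b=\{\omega:\sum_n\mu(B(x,br_n))=\infty\}$, $b>0$, all have the same measure, which is $0$ or $1$.*

*Proof.* Choose $k$ so that every $\phi_u$ with $|u|=k$ is $\frac12$-Lipschitz. Then $\phi_{\omega|_k}B(x_k,2r)\subset B(x,r)$, so (2.2) gives

$$\mu(B(x,r))\ge c\,\mu(B(x_k,2r))\qquad(r>0).\tag{2.3}$$

Hence $\sigma^{-k}\Omega_{2b}\subset\Omega_b\subset\Omega_{2b}$. By invariance these three sets have equal measure. Since $\sigma^k$ is ergodic, that measure is $0$ or $1$. Monotonicity in $b$ finishes the proof. ∎

A word $u$ *straddles* a set $B$ if $K_u$ meets both $B$ and $K\setminus B$. Put

$$\partial_k(B)=\mathbb P(\omega|_k\text{ straddles }B).$$

A family of Borel sets is *regular* if there are $C_0$ and $\theta_0<1$ such that $\partial_k(B)\le C_0\theta_0^k$ for all $k$ and all $B$ in the family.

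**Lemma 3.** *For $z\in K$ and $r>0$ one can choose $r^*(z,r)\in[r/4,r/2]$ so that the balls $B(z,r^*(z,r))$ form a regular family.*

*Proof.* Average $\partial_k(B(z,s))$ over $s\in[r/4,r/2]$. A given word of length $k$ straddles $B(z,s)$ only for $s$ in an interval of length at most $C\lambda^k$. So the average is at most $C\lambda^k/r$. By Lemma 1 it is also at most $C(r+\lambda^k)^\alpha$.

Use the first bound when $r\ge\lambda^{k/2}$ and the second otherwise. The average is then at most $C\lambda^{\alpha k/2}$, uniformly in $z$ and $r$. Therefore $\sum_k\lambda^{-\alpha k/4}\partial_k(B(z,s))$ has uniformly bounded average. Take for $r^*$ a value of $s$ at which this sum does not exceed its average. ∎

## 3. Targets determined by early digits

Call a sequence $(v_n)$ of random variables or random sets *early* if $v_n$ depends only on the first $\lfloor n/2\rfloor$ digits. For an early sequence of Borel sets $B_n\subset K$, write

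$$Y_n=\mathbf 1\{x_n\in B_n\},\quad q_n=\mu(B_n),\quad \xi_n=Y_n-q_n,\quad Q_N=\sum_{n\le N}q_n,\quad\Delta_N=\sum_{n\le N}\xi_n.$$

By (2.1), for $\lfloor n/2\rfloor\le k\le n$,

$$|\mathbb E_k\xi_n|\le C\theta^{n-k}q_n,\qquad \mathbb E_kY_n\le Cq_n.\tag{3.1}$$

Let $(v_n)$ be early with $|v_n|\le1$. Conditioning first on $\mathcal F_{\max(k,\lfloor n/2\rfloor)}$ gives

$$|\mathbb E_k[v_n\xi_n]|\le C\theta^{(n-k)/2}\qquad(0\le k\le n).\tag{3.2}$$

**Proposition 4.** *Let $(B_n)$ be early, with values in a regular family. Suppose that $Q_N\to\infty$ almost surely.*

(a) *Almost surely, $\Delta_N=O(\sqrt{Q_N\log\log Q_N})$.*

(b) *Suppose also that $\|q_n\|_\infty\to0$, and that for each $k\ge1$ the product $Y_nY_{n+k}$ vanishes identically for all large $n$. Then almost surely*
$$\limsup_{N\to\infty}\ \pm\frac{\Delta_N}{\sqrt{2Q_N\log\log Q_N}}=1.$$
*If $N_t$ are random indices with $Q_{N_t}-t$ bounded in probability, then $\Delta_{N_t}/\sqrt t$ converges in law to a standard Gaussian.*

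*Proof.* Increase $\theta$ so that it also serves in the definition of regularity.

**Step 1: decision times.** Let $\tau_l$ be the least $k>l$ such that $\omega_{l+1}\cdots\omega_k$ does not straddle $B_l$. This is a stopping time, and $Y_l\mathbf 1\{\tau_l\le k\}$ is $\mathcal F_k$-measurable. Regularity and (2.1) give $\mathbb P(\tau_l>k\mid\mathcal F_l)\le C\theta^{k-l}$ for $k\ge l$.

Let $(v_n)$ be early with values in $[0,1]$. If $n\le2l$, then $v_n$ is $\mathcal F_l$-measurable. Otherwise we use $v_n\le1$. Thus, for $b\le l\le k$,

$$\mathbb E_b[v_n\mathbf 1\{\tau_l>k\}]\le C\theta^{k-l}\big(\mathbb E_bv_n+\mathbf 1\{2l<n\}\big).\tag{3.3}$$

Define
$$U_n^L=\{\tau_l>n\text{ for some }l\le n-L\}\in\mathcal F_n.$$
At most $p$ pairs $(l,n)$ satisfy both $n-l=p$ and $2l<n$. Hence, if $\sum_nv_n\le2$,

$$\sum_n\mathbb E[v_n\mathbf 1_{U_n^L}]\le C\sum_{p\ge L}\theta^p(2+p)\le C\theta^{L/2}.\tag{3.4}$$

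**Step 2: blocks of unit mass.** Put $b_0=0$ and $b_j=\min\{N:Q_N\ge j\}$. Since $q_n\le1$, these stopping times are strictly increasing, and $j\le Q_{b_j}<j+1$. The sequences
$$\mathbf 1\{b_i=n\}\qquad\text{and}\qquad\mathbf 1\{b_i<n\le b_j\}=\mathbf 1\{i\le Q_{n-1}<j\}$$
are early in $n$. Define

$$\mathcal G_j=\mathcal F_{b_j},\qquad H_j=\sum_{b_{j-1}<n\le b_j}Y_n,\qquad Z_j=\sum_{b_{j-1}<n\le b_j}\xi_n .$$

We claim that, uniformly in $j$,

$$\mathbb P(H_j\ge L^2)\le Ce^{-cL}\qquad(L\in\mathbb N).\tag{3.5}$$

Let $w_n=\mathbf 1\{b_{j-1}<n\le b_j\}$, so that $\sum w_nq_n\le2$. Call $n$ a *hit* if $w_nY_n=1$. By (3.1) and (3.4), the probability that $U_n^L$ occurs at some hit $n$ is at most
$$C\sum_n\mathbb E[w_nq_n\mathbf 1_{U_n^L}]\le C\theta^{L/2}.$$
Suppose that this does not happen and that $H_j\ge L^2$. Taking every $L$-th hit gives hits $n_1<\dots<n_L$ with $\tau_{n_l}\le n_{l+1}$.

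Define stopping times by $\zeta_0=0$ and
$$\zeta_{l+1}=\min\{\tau_n:n\ge\zeta_l\text{ is a hit}\},\qquad\min\emptyset=\infty.$$
By induction, a chain of hits as above gives $\zeta_l\le\tau_{n_l}$. So it forces $\zeta_L<\infty$ almost surely.

By (3.1), the conditional expectation given $\mathcal F_{\zeta_l}$ of the number of hits $n\ge\zeta_l$ is at most a constant $C_1$. If $\zeta_{l+p}<\infty$, there are at least $p$ such hits. Taking $p=\lceil2C_1\rceil$, Markov's inequality gives
$$\mathbb P(\zeta_{l+p}<\infty)\le\tfrac12\mathbb P(\zeta_l<\infty).$$
This proves (3.5). In particular, each moment of $H_j$ and of $Z_j$ is bounded uniformly in $j$.

**Step 3: martingale approximation.** Let $i<j$. Every $n$ in the $j$-th block satisfies $n\ge b_i+j-i$. Summing (3.2) on each event $\{b_i=k\}$ gives

$$|\mathbb E[Z_j\mid\mathcal G_i]|\le C\theta^{(j-i)/2}\qquad(i<j).\tag{3.6}$$

Now let $i\ge j$. Obtain $Z_j'$ from $Z_j$ by replacing each $Y_l$ with $Y_l\mathbf 1\{\tau_l\le b_i\}$. Then $Z_j'$ is $\mathcal G_i$-measurable and $|Z_j-Z_j'|\le H_j$. Moreover
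$$\{Z_j\ne Z_j'\}\subset\bigcup_n\big(\{b_i=n\}\cap U_n^{i-j}\big),$$
which has probability at most $C\theta^{(i-j)/2}$ by (3.4). By Hölder's inequality,

$$\|Z_j-\mathbb E[Z_j\mid\mathcal G_i]\|_4\le2\|Z_j-Z_j'\|_4\le C\theta^{(i-j)/16}\qquad(i\ge j).\tag{3.7}$$

Following Gordin's method (see [HH, Chapter 5]), put

$$h_J=\sum_{j>J}\mathbb E[Z_j\mid\mathcal G_J]-\sum_{j\le J}\big(Z_j-\mathbb E[Z_j\mid\mathcal G_J]\big).$$

By (3.6) and (3.7), $\sup_J\|h_J\|_4<\infty$. The sequence

$$M_J=\sum_{j\le J}Z_j+h_J-h_0=\sum_{j\ge1}\big(\mathbb E[Z_j\mid\mathcal G_J]-\mathbb EZ_j\big)$$

is therefore a martingale whose increments $D_J$ are bounded in $L^4$. If $b_J\le N<b_{J+1}$, then $J=\lfloor Q_N\rfloor$ and

$$|\Delta_N-M_J|\le|h_0|+|h_J|+H_{J+1}+2.\tag{3.8}$$

The right side is bounded in $L^4$. By Borel–Cantelli it is $O(J^{1/3})$ almost surely.

**Step 4: conditional variance.** Let $Z=Z_{i+1}+\dots+Z_{i+m}$. We claim that, uniformly in $\omega$,

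$$\mathbb E[Z^2\mid\mathcal G_i]\le Cm,\quad\text{and in case (b)}\quad\mathbb E[Z^2\mid\mathcal G_i]=(1+o(1))m\ \text{ as }i,m\to\infty.\tag{3.9}$$

Work on an event $\{b_i=b\}$, where $\mathbb E[\,\cdot\mid\mathcal G_i]=\mathbb E_b$. Now let $w_n=\mathbf 1\{b_i<n\le b_{i+m}\}$. Then $Z=\sum_{n>b}w_n\xi_n$ and $|\sum w_nq_n-m|\le1$. Step 2 justifies expanding the square.

For the diagonal terms use $\xi_n^2=q_n(1-q_n)+(1-2q_n)\xi_n$ and (3.2). With $\bar q_i=\sup_{n>i}\|q_n\|_\infty$, this gives

$$\sum_{n>b}\mathbb E_b[w_n\xi_n^2]=m+O(1+m\bar q_i).$$

For $b<l<n$, take $k=\lfloor(l+n)/2\rfloor$. The variable $w_lw_n\xi_l\mathbf 1\{\tau_l\le k\}$ is $\mathcal F_k$-measurable and bounded by $1$. So (3.1) gives

$$|\mathbb E_k[w_l\xi_lw_n\xi_n]|\le Cw_nq_n\big(\theta^{n-k}+\mathbf 1\{\tau_l>k\}\big).$$

By (3.3),

$$|\mathbb E_b[w_l\xi_lw_n\xi_n]|\le C\theta^{(n-l)/2}\big(\mathbb E_b[w_nq_n]+\mathbf 1\{2l<n\}\big).$$

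Hence the pairs with $n-l\ge L$ contribute at most
$$C\sum_{p\ge L}\theta^{p/2}(m+1+p)\le C\theta^{L/4}m.$$
Taking $L=1$ proves the first part of (3.9).

In case (b), fix $L$ and let $i$ be large. For $b<l<n<l+L$ we have $Y_lY_n=0$, and so
$$w_lw_n|\xi_l\xi_n|\le\bar q_i(w_lY_l+w_nY_n+w_nq_n).$$
By (3.1) these pairs contribute at most $CL\bar q_im$. Letting $i,m\to\infty$ and then $L\to\infty$ proves the second part.

**Step 5: quadratic variation.** Let $V_k=\sum_{k^2<j\le(k+1)^2}D_j^2$. Then
$$\mathbb E[V_k\mid\mathcal G_{k^2}]=\mathbb E[(M_{(k+1)^2}-M_{k^2})^2\mid\mathcal G_{k^2}].$$
The variables $\mathbb E[(h_{(k+1)^2}-h_{k^2})^2\mid\mathcal G_{k^2}]$ are bounded in $L^2$, so they are $o(k)$ almost surely. By (3.9) and the conditional Minkowski inequality, $\mathbb E[V_k\mid\mathcal G_{k^2}]$ is almost surely $O(k)$. In case (b) it is $(1+o(1))(2k+1)$.

The martingale differences $V_k-\mathbb E[V_k\mid\mathcal G_{k^2}]$ have $L^2$-norm $O(k)$. By martingale convergence and Kronecker's lemma, their partial sums are $o(k^2)$ almost surely. Therefore, almost surely,

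$$\sum_{j\le J}D_j^2=O(J),\qquad\text{and in case (b)}\qquad\sum_{j\le J}D_j^2\sim J.\tag{3.10}$$

**Step 6: conclusion.** We use Skorokhod's embedding for martingales [HH, Theorem A.1]. It realises $(M_J)$ in law as $(W(T_J))$, where $W$ is a standard Brownian motion and $0=T_0\le T_1\le\cdots$. In this realisation $T_J-\sum_{j\le J}D_j^2$ is a martingale, and $\mathbb E(T_j-T_{j-1})^2\le C\,\mathbb ED_j^4$.

That martingale has $L^2$-bounded increments, so it is $o(J)$ almost surely. By (3.10), $T_J=O(J)$, and $T_J\sim J$ in case (b). The law of the iterated logarithm for $W$ and (3.8) now give (a).

In case (b), we argue as Strassen did. Since $T_J\sim J$, the difference $W(T_J)-W(J)$ is $o(\sqrt{J\log\log J})$ almost surely and $o(\sqrt J)$ in probability. So $M_J$ obeys the standard law of the iterated logarithm and central limit theorem. The former passes to $\Delta_N$ by (3.8).

Finally, if $Q_{N_t}-t$ is bounded in probability, then so is $\Delta_{N_t}-M_{\lfloor t\rfloor}$, by (3.8) and the $L^4$ bounds. This gives the last assertion. ∎

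## 4. Proof of Theorem A

The first assertion is contained in Lemma 2. Put
$$\varepsilon_n=\max\{\operatorname{diam}K_u:|u|=\lfloor n/2\rfloor\}\le C\lambda^{n/2}.$$
Fix a point in each $K_u$, and let $z_n$ be the point chosen for $u=\omega|_{\lfloor n/2\rfloor}$. Then $(z_n)$ is early and $d(z_n,x)\le\varepsilon_n$.

**Convergence.** Take $B_n=B(z_n,r_n+\varepsilon_n)$, which contains $B(x,r_n)$. We have
$$q_n\le\mu(B(x,2r_n))+\mu(B(x,4\varepsilon_n)).$$
By Lemmas 1 and 2, $\sum q_n<\infty$ almost surely. For every $L$, (3.1) gives
$$\mathbb E\sum_n\mathbf 1\{Q_n\le L\}Y_n\le C\,\mathbb E\sum_n\mathbf 1\{Q_n\le L\}q_n\le CL.$$
Hence $\sum Y_n<\infty$ almost surely, and $\nu(\mathcal R)=0$.

**Divergence.** Take $B_n=B(z_n,r^*(z_n,r_n))$ if $r_n\ge8\varepsilon_n$, and $B_n=\emptyset$ otherwise. This is an early sequence with values in a regular family. When $r_n\ge8\varepsilon_n$,
$$B(x,r_n/8)\subset B_n\subset B(x,r_n).$$
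By Lemma 2, $\sum\mu(B(x,r_n/8))=\infty$ almost surely. By Lemma 1, the indices with $r_n<8\varepsilon_n$ contribute a finite amount to this sum. Hence $Q_N\to\infty$ almost surely. Proposition 4(a) gives $\sum Y_n=\infty$ almost surely, so $\nu(\mathcal R)=1$. ∎

## 5. Proof of Theorem B

### 5.1 The measure of a typical ball

We use two known facts about a Hölder function $F$ with $\int F\,d\nu=0$ and asymptotic variance $v^2=\lim n^{-1}\int(S_nF)^2d\nu$.

* If $v=0$, then $F$ is a continuous coboundary, so $S_nF$ is uniformly bounded [PP, Chapter 4].
* If $v>0$, then on an extension of the probability space there is a standard Brownian motion $W_0$ with $S_nF=vW_0(n)+O(n^{1/2-\varepsilon})$ almost surely, for some $\varepsilon>0$ [DP].

**Lemma 5.** *Assume* (C). *If $\kappa=0$, then $\mu(B(x,r))\asymp r^\delta$ for $r\le1$. If $\kappa>0$, there are $\beta_0\in(0,1/2)$ and, on an extension of the probability space, a standard Brownian motion $W$ such that almost surely*
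$$\log\mu(B(x,e^{-t}))=-\delta t+\kappa W(t)+O(t^{\beta_0})\qquad(t\to\infty).$$

*Proof.* Let $u_t$ be the prefix of $\omega$ that lies in $\mathcal C_t$, and let $n(t)$ be its length. Then $S_{n(t)}\chi=t+O(1)$ and $\nu[u_{t+1}]\asymp\nu[u_t]$. With $F=f+\delta\chi$, the Gibbs property gives

$$\log\nu[u_t]=-\delta t+S_{n(t)}F+O(1).\tag{5.1}$$

The diameter bound in (C) gives $\mu(B(x,e^{-t}))\ge\nu[u_{t+C}]\ge c\,\nu[u_t]$. If $\kappa=0$, then $\nu[u]\asymp e^{-\delta t}$ for all $u\in\mathcal C_t$, and the counting bound in (C) gives the matching upper bound.

Let $\kappa>0$. Call $u,w\in\mathcal C_t$ neighbours if $\operatorname{dist}(K_u,K_w)<e^{-t}$. Each word has boundedly many neighbours. To see this, apply (C) at the scale $t-C'$ for a large constant $C'$, and note that a word of $\mathcal C_{t-C'}$ has boundedly many extensions in $\mathcal C_t$. Therefore

$$\mathbb E\,\frac{\mu(B(x,e^{-t}))}{\nu[u_t]}\le\sum_{u\in\mathcal C_t}\ \sum_{w\text{ neighbour of }u}\nu[w]\le C.$$

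Apply Markov's inequality and Borel–Cantelli at integer $t$. Almost surely, $\mu(B(x,e^{-t}))\le Ct^2\nu[u_t]$ for all large $t$. So $\log\mu(B(x,e^{-t}))=\log\nu[u_t]+O(\log t)$.

The two facts above, applied to $\chi-\bar\chi$, give $n(t)=t/\bar\chi+O(t^{2/3})$ almost surely. Now apply the second fact to $F$, for which $v=\kappa\sqrt{\bar\chi}$. Gaussian tail bounds and Borel–Cantelli give $W_0(n(t))-W_0(t/\bar\chi)=O(t^{2/5})$ almost surely. The lemma follows from (5.1), with $W(t)=\sqrt{\bar\chi}\,W_0(t/\bar\chi)$. ∎

### 5.2 A form of Kolmogorov's test

The classical Kolmogorov–Petrovsky–Erdős–Feller test is usually stated for monotone $g$. Our $g$ need not be monotone, so we prove the version we need.

**Lemma 6.** *Let $\gamma:[1,\infty)\to[0,\infty)$ be nondecreasing. Put $g(t)=\gamma(t)/\sqrt t$, define $I$ by* (1.2), *and let $0<\beta<1/2$.*

(a) *If $I<\infty$, then almost surely $W(t)\le\gamma(t)-t^\beta$ for all large $t$.*

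(b) *If $I=\infty$, there is a deterministic sequence $t_i\uparrow\infty$ such that, with positive probability, $W(t_i)\ge\gamma(t_i)+t_i^\beta$ for infinitely many $i$.*

*Proof.* Monotonicity of $\gamma$ means that

$$g(s)^2\le g(t)^2\,t/s\qquad(s\le t).\tag{5.2}$$

Suppose that $g$ is bounded along a sequence $t_i\uparrow\infty$. By (5.2) it is uniformly bounded on the intervals $[t_i/2,t_i]$, so $I=\infty$. The events in (b) then have probabilities bounded below, which proves (b). We may therefore assume that $g(t)\to\infty$.

For large $t$, replace $\gamma$ by $\gamma-\gamma^{2\beta}$ in (a), and by $\gamma+t^\beta$ in (b). Both functions are eventually nondecreasing, and eventually $\gamma^{2\beta}\ge t^\beta$. Where $g\le\log t$, the replacement changes $g^2$ by $o(1)$. The set where $g>\log t$ contributes a finite amount to both the old and the new integral. So convergence of $I$ is unaffected, and it suffices to prove (a) and (b) without the terms $t^\beta$.

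Choose $t_0$ with $g\ge2$ on $[t_0,\infty)$. Let $\bar\Phi$ be the standard Gaussian tail, and put
$$g_i=g(t_i),\qquad t_{i+1}=t_i(1+g_i^{-2}),\qquad p_i=\bar\Phi(g_i)\asymp g_i^{-1}e^{-g_i^2/2}.$$
Since $g$ is locally bounded, $t_i\to\infty$.

By (5.2), $g^2\ge g_i^2-1$ on $[t_i,t_{i+1}]$. So this interval contributes at most $Cp_i$ to $I$. In particular $g_{i+1}^2\ge g_i^2/2$, so the interval contains
$$\big[t_{i+1}/(1+\tfrac12g_{i+1}^{-2}),\ t_{i+1}\big].$$
There $g^2\le g_{i+1}^2+\frac12$, so the contribution is at least $cp_{i+1}$. Thus $I<\infty$ if and only if $\sum p_i<\infty$.

(a) By the reflection principle,
$$\mathbb P\Big(\max_{t\le t_{i+1}}W(t)\ge\gamma(t_i)\Big)\le2\bar\Phi\Big(\sqrt{g_i^2-1}\Big)\le Cp_i.$$
Apply Borel–Cantelli and the monotonicity of $\gamma$.

(b) Put
$$E_i=\{W(t_i)\ge\gamma(t_i)\},\qquad J_k=\{i:e^k\le t_i<e^{k+1}\},\qquad A_k=\bigcup_{i\in J_k}E_i.$$
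Let $i<j$ lie in $J_k$. By (5.2), $g_l^2\le eg_j^2$ for $i\le l\le j$. Hence the correlation $\varrho=\sqrt{t_i/t_j}$ of $W(t_i)$ and $W(t_j)$ satisfies $1-\varrho\ge c(j-i)/g_j^2$.

Put $y=(g_i+g_j)/2$. On $E_i\cap E_j$ we have $W(t_i)/\sqrt{t_i}+W(t_j)/\sqrt{t_j}\ge2y$. Since $e^{s^2/2}\bar\Phi(s)$ is decreasing,
$$\mathbb P(E_i\cap E_j)\le\bar\Phi\Big(y\sqrt{\tfrac2{1+\varrho}}\Big)\le\bar\Phi(y)e^{-y^2(1-\varrho)/4}\le(p_i+p_j)e^{-c(j-i)}.$$
Thus $\mathbb E(\sum_{i\in J_k}\mathbf 1_{E_i})^2\le C\sum_{i\in J_k}p_i$. By Cauchy–Schwarz, $\mathbb P(A_k)\ge c\sum_{i\in J_k}p_i$. So $\sum\mathbb P(A_k)=\infty$.

Gebelein's inequality [Ge] says that if two jointly Gaussian variables have correlation $\varrho$, then a function of one and a function of the other have correlation at most $|\varrho|$ in absolute value. With the Markov property it gives
$$|\operatorname{Cov}(\mathbf 1_{A_k},\mathbf 1_{A_l})|\le e^{-(l-k-1)/2}\sqrt{\mathbb P(A_k)\mathbb P(A_l)}\qquad(l>k).$$
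Hence the variance of $\sum_{k\le n}\mathbf 1_{A_k}$ is at most a constant times its mean. By Chebyshev's inequality, infinitely many $A_k$ occur almost surely. ∎

### 5.3 Completion of the proof

If $r_n\not\to0$, then $\Psi_N\to\infty$ everywhere, because $\mu$ has full support, and Theorem A applies. If $\kappa=0$, apply Lemma 5 and Theorem A.

So assume $r_n\to0$ and $\kappa>0$. Define $G$ as in the theorem, allowing the value $\infty$. The function $\gamma=\kappa^{-1}\log^+(1/G)$ is finite and nondecreasing. If $\sum r_n^\delta=\infty$, then $\gamma\equiv0$ and $I=\infty$. It therefore suffices to prove that $I$ decides the measure of $\mathcal R$. Fix $\beta\in(\beta_0,1/2)$.

**Suppose $I<\infty$.** Then $G(k)=e^{-\kappa\gamma(k)}$ for large $k$. At most $e^{\delta(k+1)}G(k)$ indices $n$ satisfy $e^{-k-1}<r_n\le e^{-k}$. By Lemmas 5 and 6(a), almost surely, for large integers $k$ their total contribution to $\sum\mu(B(x,r_n))$ is at most
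$$e^{\delta(k+1)}G(k)\,\mu(B(x,e^{-k}))\le\exp\big(-\kappa k^\beta+O(k^{\beta_0})\big).$$
This is summable in $k$. By Theorem A, $\nu(\mathcal R)=0$.

**Suppose $I=\infty$.** Take $(t_i)$ from Lemma 6(b), and let $E_i=\{W(t_i)\ge\gamma(t_i)+t_i^\beta\}$. We have $G(t_i)\ge e^{-\kappa\gamma(t_i)}$ and $\sum_{j\ge1}1/(2j^2)<1$. So there is an integer $j_i\ge1$ such that, with $s_i=t_i+j_i$ and $\mathcal N_i=\{n:e^{-s_i}<r_n\le e^{1-s_i}\}$,

$$\sum_{n\in\mathcal N_i}r_n^\delta\ge\frac{e^{-\kappa\gamma(t_i)}}{2j_i^2}.\tag{5.3}$$

The event $E_i'=\{W(s_i)-W(t_i)\ge\sqrt{j_i}\}$ has probability $\bar\Phi(1)$ and is independent of the path up to time $t_i$. Decomposing according to the first $i\ge i_0$ for which $E_i$ occurs gives
$$\mathbb P\Big(\bigcup_{i\ge i_0}(E_i\cap E_i')\Big)\ge\bar\Phi(1)\,\mathbb P\Big(\bigcup_{i\ge i_0}E_i\Big).$$
So, with positive probability, $E_i\cap E_i'$ occurs for infinitely many $i$.

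For these $i$ we have $W(s_i)\ge\gamma(t_i)+s_i^\beta$, since $t_i^\beta+\sqrt{j_i}\ge s_i^\beta$. By (5.3) and Lemma 5,
$$\sum_{n\in\mathcal N_i}\mu(B(x,r_n))\ge e^{\delta(s_i-1)}\,\frac{e^{-\kappa\gamma(t_i)}}{2j_i^2}\,\mu(B(x,e^{-s_i}))\ge\exp\big(\kappa s_i^\beta-O(s_i^{\beta_0})\big).$$
Hence $\sum\mu(B(x,r_n))$ diverges with positive probability. By Theorem A, $\nu(\mathcal R)=1$. ∎

*Proof of the Corollary.* Here $r_n^\delta=n^{-1}e^{-A(\log n)}$, where
$$A(y)=\kappa\sqrt{(y/\delta)(2\log_2y+b\log_3y)}.$$
Define $y=y(t)$ by $y+A(y)=\delta t$. Comparison with $\int_y^\infty e^{-A(s)}ds$ gives
$$-\log G(t)=A(y)+O(\log y)=A(\delta t)+O((\log t)^2).$$
Thus $g(t)^2=2\log_2t+b\log_3t+o(1)$. So $I$ converges or diverges with
$$\int^\infty\frac{(\log\log t)^{(1-b)/2}}{t\log t}\,dt,$$
which diverges exactly when $b\le3$. ∎

## 6. Proof of Theorem C

We prove the conclusions for every system of §1.1 that satisfies, for some $\theta<1$,

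$$\int\sup_{r>0}\partial_k(B(z,r))\,d\mu(z)\le C\theta^k\qquad(k\ge0).\tag{H}$$

The supremum can be taken over rational $r$, so it is measurable.

**Lemma 7.** *The systems in Theorem C satisfy* (H).

*Proof. Affine or Möbius maps.* Let $V$ be the finite-dimensional space of restrictions to $K$ of real polynomials of degree at most $2$. Its unit sphere in the supremum norm is equicontinuous. So there is $k_0$ such that each nonzero $P\in V$ has constant nonzero sign on some $K_v$ with $|v|=k_0$.

For any ball $B$ and word $w$, the set $\phi_w^{-1}(B)$ equals $\{y\in K:P(y)<0\}$ for some $P\in V$. Hence some $wv$ with $|v|=k_0$ does not straddle $B$. (If $P=0$, any $v$ will do.) By pruning, the family of all balls is regular.

*The case $K\subset\mathbb R^2$.* Let $\varepsilon=C\lambda^k$ bound the diameters of the sets $K_u$ with $|u|=k$. If $u$ straddles $B(z,r)$, then $r\le\operatorname{diam}K$ and $K_u$ lies in the annulus
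$$A(z,r)=\{y\in K:\ \big||y-z|-r\big|\le\varepsilon\}.$$

Consider two such annuli whose centres are at distance $D\ge\varepsilon^{1/2}$. Choose coordinates in which the centres are $(0,0)$ and $(D,0)$. Subtracting the squared distances to the centres shows that, on the intersection, $y_1$ lies in an interval of length $O(\varepsilon^{1/2})$. Then $y_2^2$ also lies in an interval of length $O(\varepsilon^{1/2})$. So the intersection is covered by two sets of diameter $O(\varepsilon^{1/4})$. By Lemma 1 it has measure $O(\varepsilon^{\alpha/4})$.

Call $z\in K$ *bad* if $\mu(A(z,r))\ge\varepsilon^{\alpha/10}$ for some $r\le\operatorname{diam}K$. Put $M=\lceil2\varepsilon^{-\alpha/10}\rceil$. If there were $M$ bad points at mutual distances at least $\varepsilon^{1/2}$, Bonferroni's inequality would give
$$1\ge M\varepsilon^{\alpha/10}-CM^2\varepsilon^{\alpha/4}\ge2-O(\varepsilon^{\alpha/20}).$$
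This is false for large $k$. So the bad points are covered by $M$ balls of radius $\varepsilon^{1/2}$. The integral in (H) is then at most $\varepsilon^{\alpha/10}+CM\varepsilon^{\alpha/2}=O(\varepsilon^{\alpha/10})$. ∎

Now assume (H) and that the series diverges a.e. There are compact sets $K^*\subset K$, with $\mu(K^*)$ arbitrarily close to $1$, such that:

1. $\sum_n\mu(B(z,r_n))=\infty$ for every $z\in K^*$;
2. the balls centred in $K^*$ form a regular family;
3. no point of $K^*$ is fixed by a map $\phi_u$ with $|u|\ge1$.

For property 2, note that (H) makes $\sum_k\theta^{-k/2}\sup_r\partial_k(B(z,r))$ finite almost everywhere. For property 3, note that each $\phi_u$ has exactly one fixed point and that $\mu$ has no atoms.

For each word $u$ with $K_u\cap K^*\ne\emptyset$, including the empty word, fix a point in this intersection. Let $z_n$ be the point belonging to the longest such prefix of $\omega|_{\lfloor n/2\rfloor}$. Then $d(z_n,z_{n+k})\le\varepsilon_n$ for all $k\ge0$, with $\varepsilon_n$ as in §4. Put $B_n=B(z_n,r_n)$. This is an early sequence with values in a regular family.

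**Comparison with the true returns.** Let $\ell=\lfloor n/2\rfloor$ and $X_n=\mathbf 1\{d(x_n,x)<r_n\}$. If $x\in K^*$, then both $x$ and $z_n$ lie in $K_{\omega|_\ell}$. So if a point $y$ lies in exactly one of $B(x,r_n)$ and $B_n$, the word $\omega|_\ell$ straddles $B(y,r_n)$.

By (2.1), the joint law of $(\omega|_\ell,x_n)$ is at most $C$ times the product of its marginals. Hence
$$\mathbb E\Big[\mathbf 1_{K^*}(x)\big(|X_n-Y_n|+|\mu(B(x,r_n))-q_n|\big)\Big]\le C\int\partial_\ell(B(y,r_n))\,d\mu(y)\le C\theta^\ell .$$
This is summable in $n$. Thus, almost surely on $\{x\in K^*\}$,

$$\Psi_N=Q_N+O(1),\qquad R_N-\Psi_N=\Delta_N+O(1).\tag{6.1}$$

In particular $Q_N\to\infty$ almost surely on this event. If $x\notin K^*$, then $z_n$ is eventually constant, because $K^*$ is closed, and $Q_N\to\infty$ by property 1. So Proposition 4(a) applies.

**Exclusion of short returns.** Suppose $r_n\to0$. Then $\|q_n\|_\infty\to0$ by Lemma 1. Fix $k\ge1$ and suppose that $Y_nY_{n+k}=1$. We have $x_n=\phi_u(x_{n+k})$ for a word $u$ of length $k$, so
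$$d(z_n,\phi_uz_n)\le r_n+C(r_{n+k}+\varepsilon_n).$$
The right side tends to $0$. By property 3 and compactness, the left side is bounded below by a positive constant depending only on $k$ and $K^*$. So $Y_nY_{n+k}\equiv0$ for large $n$, and Proposition 4(b) applies.

By (6.1), the almost sure assertions of Theorem C hold on $\{x\in K^*\}$. For the Gaussian limit, apply Proposition 4(b) to the index equal to $N_t$ on this event and to $\min\{N:Q_N\ge t\}$ elsewhere. On $\{x\in K^*\}$ we have $R_{N_t}-t=\Delta_{N_t}+O(1)$. Letting $\mu(K^*)\to1$ completes the proof. ∎

## 7. Shifts of finite type and the question of Allen, Baker and Bárány

Let $\Sigma$ now be a topologically mixing shift of finite type with more than one point, and let $\nu$ be a Gibbs measure on it. Take $K=\Sigma$, $\pi=\mathrm{id}$ and $K_u=[u]$ for admissible words $u$. Use the metric $d(\omega,\eta)=e^{-|\omega\wedge\eta|}$, where $|\omega\wedge\eta|$ is the length of the common prefix. Let $\chi\equiv1$. Then $\delta$ is the entropy $h$ of $\nu$, and $\kappa^2$ is the variance denoted by $\rho_\mu$ in [ABB].

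**The conclusions of Theorems A, B and C hold in this setting.** Inequality (2.1) and the facts quoted in §5.1 remain valid. The maps $\phi_i$ and inequality (2.2) were used only for the following points, each of which is now direct.

* Balls are cylinders, and cylinders have exponentially small diameter and measure. At most one word of each length straddles a given ball. This gives Lemma 1, (C) and (H).
* Inequality (2.3) holds with $k=1$, because $\nu[\omega|_{n+1}]\ge c\,\nu[(\sigma\omega)|_n]$.
* Short returns are excluded by choosing $K^*$ free of periodic points and using the uniform continuity of $\sigma^k$.

For $\psi:\mathbb N\to\mathbb N$, the set $R_\psi$ of [ABB] consists of those $\omega$ with $|\omega\wedge\sigma^n\omega|\ge\psi(n)$ infinitely often. It is our $\mathcal R$ for $r_n=2e^{-\psi(n)}$. So Theorem B determines $\nu(R_\psi)$ for every $\psi$.

The case singled out as open in [ABB, §2.2] is $\kappa>0$ and
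$$\#\psi^{-1}(k)\ge c\,\exp\big(hk-\kappa\sqrt{2k\log\log k}\big)\quad\text{for all large }k.$$
If $\sum r_n^h=\infty$, part 1 of Theorem B applies. Otherwise, the indices with $\psi(n)=\lceil t\rceil+1$ already give $g(t)^2\le2\log\log t+o(1)$. Then $I$ diverges, by comparison with $\int^\infty dt/(t\log t)$. In both cases $\nu(R_\psi)=1$.

## References

[ABB] D. Allen, S. Baker, B. Bárány, *Recurrence rates for shifts of finite type*, Adv. Math. (2025); arXiv:2209.01919.

[BF] S. Baker, M. Farmer, *Quantitative recurrence properties for self-conformal sets*, Proc. Amer. Math. Soc. 149 (2021); arXiv:1909.08913.

[Bo] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[CWW] Y. Chang, M. Wu, W. Wu, *Quantitative recurrence properties and homogeneous self-similar sets*, Proc. Amer. Math. Soc. 147 (2019); arXiv:1801.10334.

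[DP] M. Denker, W. Philipp, *Approximation by Brownian motion for Gibbs measures and flows under a function*, Ergodic Theory Dynam. Systems 4 (1984), 541–552.

[Ge] H. Gebelein, *Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung*, Z. Angew. Math. Mech. 21 (1941), 364–379.

[HH] P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.

[He] Y. He, *Quantitative recurrence properties and strong dynamical Borel–Cantelli lemma for dynamical systems with exponential decay of correlations*, arXiv:2410.10211.

[HeLV] Y. He, B. Li, S. Velani, *Shrinking targets versus recurrence: a brief survey*, arXiv:2511.02377.

[HuLV] J. Huang, B. Li, S. Velani, *Exponential mixing for Gibbs measures on self-conformal sets and applications*, arXiv:2504.00632.

[HLSW] M. Hussain, B. Li, D. Simmons, B. Wang, *Dynamical Borel–Cantelli lemma for recurrence theory*, Ergodic Theory Dynam. Systems 42 (2022); arXiv:2009.03515.

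[KZ] D. Kleinbock, J. Zheng, *Dynamical Borel–Cantelli lemma for recurrence under Lipschitz twists*, Nonlinearity 36 (2023).

[LLSV] J. Levesley, B. Li, D. Simmons, S. Velani, *Shrinking targets versus recurrence: the quantitative theory*, preprint, 2024.

[PP] W. Parry, M. Pollicott, *Zeta functions and the periodic orbit structure of hyperbolic dynamics*, Astérisque 187–188 (1990).

[P] T. Persson, *A strong Borel–Cantelli lemma for recurrence*, arXiv:2202.07344.

[PRS] T. Persson, A. Rodriguez Sponheimer, *Strong Borel–Cantelli lemmas for recurrence*, arXiv:2502.04272.

[RS] A. Rodriguez Sponheimer, *Limit laws for Poincaré recurrence and the shrinking target problem*, arXiv:2510.12596.
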